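\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ao}{\mathcal{A}^\circ}
\newcommand{\Bo}{\mathcal{B}^\circ}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Oo}{\mathcal{O}^\circ}
\newcommand{\ko}{k^\circ}
\newcommand{\Ko}{K^\circ}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Tor}{Tor}
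\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Bounded functions on tubes]{Bounded functions on tubes over an arbitrary non-archimedean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any complete non-archimedean field. We prove that the analytic functions of norm at most $r$ on a tube of a reduced $k$-affinoid space, strict or not, are obtained by completing the functions of norm at most $r$ on the whole space. For strict spaces and $r=1$ this is a conjecture of Florent Martin, who proved it for discretely valued fields. As an application we answer a question of J\'er\^ome Poineau on the connectedness of tubes. We also show that the semi-affinoid case of Martin's theorem fails over every densely valued field.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a complete non-archimedean field, with valuation ring $\ko$ and residue field $\wt k$. Analytic spaces are those of Berkovich \cite{Ber}. If $\A$ is a $k$-affinoid algebra with spectrum $X$ and $r>0$, we set $\Ao_r=\{a\in\A : |a|_{\sup}\le r\}$, and $\O_X^{\le r}$ denotes the sheaf of analytic functions bounded by $r$. For $r=1$ we write $\Ao$ and $\Oo_X$.

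Suppose for the moment that the valuation is non-trivial and that $\A$ is reduced and strictly $k$-affinoid. Fix $t\in k$ with $0<|t|<1$. Functions $f_1,\dots,f_n\in\Ao$ define a \emph{tube}
\[U=\{x\in X : |f_i(x)|<1 \text{ for } i=1,\dots,n\}.\]
It is an increasing union of affinoid domains, so $\Gamma(U,\O_X)$ is a Fr\'echet algebra. We give its subsets the induced topology. Restriction extends by continuity to a map
\begin{equation}\label{eq:map}
(\Ao)^{\wedge(t,f_1,\dots,f_n)}\longrightarrow\Gamma(U,\Oo_X),
\end{equation}
where $^\wedge$ denotes adic completion. The question studied here is whether this map is bijective.

\subsection*{The results of Siegfried Bosch and Florent Martin}
Bosch \cite[5.8]{Bos77} proved that \eqref{eq:map} is bijective when $X$ is distinguished and equidimensional and $U$ is the tube of a closed point of the reduction. Martin \cite[Theorem 3.1]{Mar} removed these three hypotheses when $k$ is discretely valued. In that case he also treated functions bounded by $r$, and he allowed $X$ to be \emph{semi-affinoid}, that is, associated with a quotient of
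\begin{equation}\label{eq:semi}
\ko\langle T_1,\dots,T_m\rangle\ps{S_1,\dots,S_n}\otimes_{\ko}k.
\end{equation}
His proof rests on the excellence of $\Ao$ and on a theorem of de Jong \cite[7.4.1]{dJ}. Louren\c{c}o \cite{Lou} has since extended de Jong's theorem, still for Noetherian formal schemes.

Martin conjectured \cite[Introduction]{Mar} that \eqref{eq:map} is bijective for every reduced strictly affinoid space over every non-trivially valued field. In this generality $\Ao$ is not Noetherian. It need not even be topologically finitely generated, as a finite extension of $k$ with defect shows.

\subsection*{Main result}
We prove the conjecture.

\medskip\noindent
{\bf Theorem \ref{theo:main}.}
\emph{The map \eqref{eq:map} is an isomorphism of topological rings. Both sides are isomorphic to $\Ao\ps{S_1,\dots,S_n}/(S_i-f_i)_i$.}
\medskip

The remaining restrictions on the field, the space and the radii can then be removed.

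\medskip\noindent
{\bf Theorem \ref{theo:graded}.}
\emph{Let $k$ be arbitrary, possibly trivially valued, and let $\A$ be a reduced $k$-affinoid algebra, strict or not. Let $r,s_1,\dots,s_n>0$, let $f_i\in\Ao_{s_i}$, and let $U=\{x\in X: |f_i(x)|<s_i \text{ for all } i\}$. Then}
\[\varprojlim_j\ \Ao_r\Big/\Big(\Ao_{r/2^j}+\sum_i f_i^j\,\Ao_{r/s_i^j}\Big)\simeq\Gamma(U,\O_X^{\le r}).\]

Let $\red:X\to\wt X$ be the reduction map, either the graded one of Temkin \cite{Tem} or, in the strict case, the classical one.

\medskip\noindent
{\bf Corollary \ref{cor:conn}.}
\emph{Let $X$ be any $k$-affinoid space and let $Z\subset\wt X$ be Zariski closed. Then $\red^{-1}(Z)$ is connected if and only if $Z$ is connected.}
\medskip

For equidimensional $X$ this is due to Poineau \cite[Th\'eor\`eme 2.8]{Poi}, after Bosch \cite{Bos77} and Ducros \cite[Lemme 3.1.2]{Duc}. Poineau asked whether equidimensionality is needed \cite[Remarque 2.9]{Poi}. Martin answered this for strict spaces over discretely valued fields.

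One may finally ask for the whole of Martin's theorem, semi-affinoid case included, over any field. The answer is as follows.
\begin{itemize}
\item[--] It holds when $X$ is itself a tube of a reduced strictly affinoid space, for instance an open polydisc (Corollary \ref{cor:tube}).
\item[--] Over \emph{every} densely valued field it fails for some reduced space cut out by four elements of a ring \eqref{eq:semi} (Proposition \ref{prop:counter}).
\item[--] Martin suggested replacing \eqref{eq:semi} by the quasi-affinoid algebras of Lipshitz and Robinson \cite{LR}. For these, \eqref{eq:map} can fail to be surjective even over an algebraically closed field (Example \ref{ex:LR}).
\end{itemize}

\subsection*{Organisation of the paper}
Section \ref{sec:AR} gives an Artin--Rees lemma for certain modules which are not finitely generated. In Section \ref{sec:exp} we expand functions on a tube in series and settle the case of an algebraically closed field. In Section \ref{sec:main} we use both tools to descend to $k$. Section \ref{sec:graded} contains the graded version and Section \ref{sec:conn} the application to connectedness. Section \ref{sec:semi} deals with semi-affinoid spaces. The theorems of Bosch, de Jong and Martin recalled above are not used.

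\section{Artin--Rees modules}\label{sec:AR}

Until the end of Section \ref{sec:main} the valuation is non-trivial, and $t\in k$ satisfies $0<|t|<1$. Torsion always means $\ko$-torsion. We use the following classical facts.
\begin{enumerate}[(F1)]
\item The spectral norm of a reduced affinoid algebra is equivalent to its Banach norm \cite[6.2.4/1]{BGR}. This holds over any $k$ and without strictness \cite[2.1.4]{Ber}.
\item A finitely generated torsion-free $\ko\langle Y_1,\dots,Y_m\rangle$-module is finitely presented \cite[\S7.3, Theorem 4]{Bos14}.
\item (Grauert--Remmert.) If $k$ is algebraically closed and $\A$ is a reduced quotient of $k\langle Y\rangle$, then $\Ao$ is finite over $\ko\langle Y\rangle$, and $\Ao\otimes_{\ko}\wt k$ is the reduced ring $\wt\A$ \cite[\S6.4]{BGR}.
\item The field $k$ has a spherically complete extension with value group $\mathbb R_{>0}$. Over such a field every finite-dimensional normed space has an orthonormal basis \cite[\S2.4.4]{BGR}.
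\end{enumerate}

We fix variables $Y=(T,S)$, with $S=(S_1,\dots,S_n)$, and let $I=(S)\subset\Z[S]$. Call a projective system $(G_d)_{d\in\N}$ \emph{negligible} if there is an $e$ such that all the maps $G_{d+e}\to G_d$ vanish. This property passes to subsystems, quotients and extensions. For a $\Z[S]$-module $M$ put
\[\T_i(M)=\big(\Tor_i^{\Z[S]}(M,\Z[S]/I^d)\big)_{d\in\N}.\]
If $S$ is a regular sequence on $M$, then $\T_i(M)=0$ for $i\geq1$, because $\Z[S]/I^d$ is an iterated extension of copies of $\Z[S]/I$.

\begin{defi}
A $\Z[S]$-module $M$ is \emph{AR} if $\T_i(M)$ is negligible for every $i\geq 1$.
\end{defi}

This is a uniform variant of the pro-zero conditions of \cite{GM}.

\begin{lemma}\label{lem:AR}
\begin{enumerate}[(i)]
\item Let $0\to M'\to M\to M''\to0$ be exact, with $M''$ AR. Then $M'$ is AR if and only if $M$ is. Moreover there is an $e$ such that $M'\cap I^{d+e}M\subset I^dM'$ for all $d$.
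\item Let $V$ be a ring, $M$ a $V[S]$-module and $W$ a flat $V$-module. If $M$ is AR, so is $M\otimes_VW$. The converse holds if $W$ is faithfully flat.
\item If $\kappa$ is a field, every finitely generated $\kappa[Y]$-module is AR.
\item Let $N$ be a torsion-free $\ko[S]$-module and $0\neq\lambda\in\ko$. Suppose that $N/\lambda N$ is AR. If $\lambda x_l\to0$ for the $(t,I)$-adic topology of $N$, then $x_l\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from the long exact sequence, which also exhibits the system $((M'\cap I^dM)/I^dM')_d$ as a quotient of $\T_1(M'')$.

(ii) We have $\T_i(M\otimes_VW)=\T_i(M)\otimes_VW$.

(iii) Write $M=F/M'$ with $F$ finite free. Then $\T_1(M)=((M'\cap I^dF)/I^dM')_d$ is negligible by the Artin--Rees lemma. Since $\T_{i+1}(M)=\T_i(M')$ for $i\ge1$, we conclude by induction on $i$.

(iv) Apply (i) to $\lambda N\subset N$. If $\lambda x\in\lambda t^jN+I^{d+e}N$, it gives $x\in t^jN+I^dN$.
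\end{proof}

\begin{lemma}\label{lem:const}
Let $N=\ko\langle Y\rangle^s/Q$ be torsion-free. There exist $\varpi\in k$ with $0<|\varpi|<1$, a subfield $\kappa\subset\ko/\varpi$, and finitely many generators of $Q$ whose classes modulo $\varpi$ lie in $\kappa[Y]^s$. If $Q_0\subset\kappa[Y]^s$ is generated by these classes and $N_0=\kappa[Y]^s/Q_0$, then
\[N/\varpi N=N_0\otimes_\kappa\ko/\varpi.\]
In particular $N/\varpi^jN$ is AR for all $j$.
\end{lemma}

\begin{proof}
By (F2) we can choose finitely many generators of $Q$. Modulo $t$ they are polynomials, whose coefficients generate a Noetherian subring $V\subset\ko/t$. The kernel $\mathfrak p$ of $V\to\wt k$ is finitely generated. Choose $\varpi$ of largest absolute value among $t$ and lifts of generators of $\mathfrak p$. The map $V\to\ko/\varpi$ kills $\mathfrak p$ and sends $V\setminus\mathfrak p$ to units, so it factors through $\kappa=\operatorname{Frac}(V/\mathfrak p)$. The last assertion follows from Lemma \ref{lem:AR} (iii), (ii) and (i).
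\end{proof}

A \emph{lattice} is a $\ko$-module isomorphic to some $\Lambda$ with $t^b(\ko)^a\subset\Lambda\subset(\ko)^a$, where $a,b\in\N$. It need not be finitely generated. The valuation ring of a finite extension of $k$ is a lattice.

For finitely presented modules over a valuation ring of rank one, an Artin--Rees lemma can be found in \cite{GR}. We need to allow lattices.

\begin{prop}\label{prop:lattice}
Let $\Lambda_0,\Lambda_1$ be lattices and let $M$ be the cokernel of a $\ko[Y]$-linear map $\varphi:\Lambda_1[Y]\to\Lambda_0[Y]$. If $M$ is killed by a power of $t$, then $M$ is AR.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $\Lambda_0$ and $\Lambda_1$ are free. Then $M=F/N$, with $F$ finite free over $\ko\langle Y\rangle$ and $N$ finitely generated. By Lemma \ref{lem:const} there is a nonzero $\lambda\in\ko$ such that $\lambda F\subset N$ and $N/\lambda N$ is AR. The identity of $N$ and the map $\lambda:F\to N$ define a morphism of exact sequences
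\[(0\to N\to F\to M\to0)\longrightarrow(0\to N\xrightarrow{\lambda}N\to N/\lambda N\to0).\]
For $i\geq1$ the connecting map $\T_i(M)\to\T_{i-1}(N)$ is injective, and it factors through $\T_i(N/\lambda N)$. So $\T_i(M)$ embeds in a negligible system.

\emph{Step 2.} In general, Lemma \ref{lem:AR} (ii) allows us to enlarge $k$, so we may assume that $k$ is as in (F4). Put
\[F_i=\{x\in\Lambda_i\otimes k : k^{\circ\circ}x\subset\Lambda_i\},\]
where $k^{\circ\circ}$ is the maximal ideal of $\ko$. This is the closed unit ball of the norm $x\mapsto\inf\{|\lambda| : x\in\lambda\Lambda_i\}$. Hence $F_i$ is finite free, and $F_i/\Lambda_i$ is a finite-dimensional $\wt k$-vector space.

The map $\varphi$ extends to $F_1[Y]\to F_0[Y]$. The cokernel $M_1$ of this extension is killed by a power of $t$, so it is AR by Step 1. By the snake lemma, the kernel of $M\to M_1$ is a subquotient of $(F_1/\Lambda_1)[Y]$ and its cokernel is a quotient of $(F_0/\Lambda_0)[Y]$. Both are AR by Lemma \ref{lem:AR} (iii). By Lemma \ref{lem:AR} (i) the image of $M\to M_1$ is AR, and then so is $M$.
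\end{proof}

\section{Expansions along a tube}\label{sec:exp}

Give the variables $Y=(Y_1,\dots,Y_m)$ weights $w_i\in\N$. Those of positive weight play the role of $S$. For $0<\rho<1$, let $P(\rho)$ be the completion of $k[Y]$ for the norm
\[\Big\|\sum c_\mu\mu\Big\|_\rho=\max_\mu|c_\mu|\rho^{w(\mu)},\]
where $\mu$ runs over the monomials and $w(\mu)$ is the weight of $\mu$. It is the affinoid algebra of a polydisc. We use the same notation in $P(\rho)^s$, where a monomial means a monomial in $Y$ times a basis vector.

Let $F=\ko\langle Y\rangle^s$ and let $N=F/Q$ be torsion-free. We attach three objects to it.
\begin{itemize}
\item[--] $\wh N$ is its $(t,I)$-adic completion.
\item[--] $N(\rho)=P(\rho)^s/P(\rho)Q$ carries the quotient norm. Submodules of $P(\rho)^s$ are closed, so $P(\rho)Q$ is the closure of $kQ$.
\item[--] $\gr\wt N$ is the graded module of $\wt N=N\otimes\wt k$, for the filtration whose $d$-th step is spanned by the monomials of weight $\geq d$.
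\end{itemize}

For a set $\E$ of monomials, let $C(\rho)\subset P(\rho)^s$ be its closed span, and let $C\subset C(\rho)$ consist of the series with coefficients in $\ko$. The complete topological module $C$ does not depend on $\rho$. Likewise every $\|\cdot\|_\rho$ defines the $(t,I)$-adic topology on $F$. Summation gives a continuous map $C\to\wh N$ and a contraction $C(\rho)\to N(\rho)$.

The next proof is a division by a standard basis, in the manner of Grauert and Hironaka; compare \cite[\S3]{LR}.

\begin{prop}\label{prop:exp}
There exist a set $\E$ of monomials and $0<\rho_0<1$ with the following properties.
\begin{enumerate}[(i)]
\item The map $C\to\wh N$ is a homeomorphism.
\item For $\rho_0\le\rho<1$, the map $C(\rho)\to N(\rho)$ is a bijective isometry.
\item Suppose that $s=1$ and that nonzero homogeneous elements of the ring $\gr\wt N$ have nonzero squares. Then for $\rho_0\le\rho<1$ the norm of $N(\rho)$ is its spectral norm.
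\end{enumerate}
\end{prop}

\begin{proof}
Take $\varpi,\kappa,Q_0,N_0$ as in Lemma \ref{lem:const}. Let $\ini(\cdot)$ denote the component of lowest weight, so that $\gr N_0=\kappa[Y]^s/\ini(Q_0)$. Let $\E$ be a set of monomials forming a $\kappa$-basis of $\gr N_0$. It is also a $\wt k$-basis of $\gr\wt N$. Choose $g_1,\dots,g_a\in Q$ whose classes $\bar g_i$ lie in $Q_0$ and such that the $\ini(\bar g_i)$ generate $\ini(Q_0)$. Let $c\in\N$ bound the weights $d_i$ of the $\ini(\bar g_i)$. Put $\rho_0=|\varpi|^{1/(c+1)}$ and let $\rho_0\le\rho<1$.

Let $\mu$ be a monomial of weight $d$. In $\kappa[Y]^s$ we can write
\[\mu=\bar u+\sum_i\bar q_i\ini(\bar g_i),\]
where $\bar u$ is a combination of elements of $\E$ of weight $d$, and $\bar q_i$ is homogeneous of weight $d-d_i$. Lifting the nonzero coefficients to $\ko$ gives $u(\mu)$ and $q_i$. Set
\[v(\mu)=\mu-u(\mu)-\sum_iq_ig_i\in F.\]
All monomials of $v(\mu)$ have weight at least $d-c$, and those of weight at most $d$ have coefficients divisible by $\varpi$. Thus $\|v(\mu)\|_\rho\le\rho^{d+1}$.

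So $u$ and $v$ extend to linear operators on $P(\rho)^s$ of norms at most $1$ and $\rho$. Define
\[\theta=u\circ\sum_{j\geq0}v^j:P(\rho)^s\to C(\rho).\]
Then $\theta$ is a contraction, $\|\theta-u\|\le\rho$, and $\theta(F)\subset C$. We have $x-\theta(x)=\sum_j(1-u-v)v^j(x)$, and $1-u-v$ sends monomials into $Q$. Hence $x$ and $\theta(x)$ have the same image in $N(\rho)$. If $x\in F$, they also have the same image in $\wh N$.

(i) Suppose that $x\in C$ maps to $0$ in $\wh N$. The quotient of $N/\varpi N$ by the monomials of weight $\geq d$ is free over $\ko/\varpi$ on the elements of $\E$ of weight $<d$. Since $d$ is arbitrary, $x=\varpi x'$ with $x'\in C$. By Lemmas \ref{lem:const} and \ref{lem:AR} (iv), $\wh N$ has no $\varpi$-torsion, so $x'$ also maps to $0$. Iterating, we get $x=0$.

This injectivity implies $\theta(Q)=0$. So $\theta$ induces a continuous map $N\to C$, which extends to $\wh N$. By density the extension is a right inverse of $C\to\wh N$. This proves (i).

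(ii) Since $\theta(Q)=0$, the operator $\theta$ induces a contraction $N(\rho)\to C(\rho)$. It is a right inverse of summation. It is also a left inverse, because $\theta(\mu)=\mu$ for $\mu\in\E$ by (i).

(iii) Let $x\in C(\rho)$ have norm $r>0$ and homogeneous components $x_j$. Let $d$ be the least index with $\|x_d\|_\rho=r$. Write $x_d=\lambda x'$, where $\lambda\in k$ and $x'\in F$ has nonzero reduction. The class of $x'$ in $\gr^d\wt N$ is nonzero. So is its square, which is the class of $u(x'^2)$. Hence $\|u(x_d^2)\|_\rho=r^2$.

The component of weight $2d$ of $x^2$ differs from $x_d^2$ by an element of norm $<r^2$, and $u$ preserves weights. Therefore $\|u(x^2)\|_\rho=r^2$, and so $\|\theta(x^2)\|_\rho=r^2$. By (ii), the norm of $N(\rho)$ satisfies $\|x^2\|=\|x\|^2$. It thus equals the spectral radius.
\end{proof}

The hypothesis of (iii) can be achieved by a good choice of coordinates and weights, which comes from the reduced order function of Rees.

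\begin{lemma}\label{lem:Rees}
Let $R$ be a reduced algebra of finite type over a field, and let $\mathfrak a\subset R$ be an ideal. There are generators $y_1,\dots,y_m$ of $R$ and weights $w_i\in\N$ such that the spans $G^d$ of the monomials of weight $\geq d$ satisfy:
\begin{enumerate}[(i)]
\item $\sqrt{G^1}=\sqrt{\mathfrak a}$;
\item if $x\in G^d\setminus G^{d+1}$, then $x^2\notin G^{2d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rees's theorem \cite[Theorem 10.2.2]{SH}, there are finitely many valuations $v_j:R\to\N\cup\{\infty\}$ and integers $e_j\geq1$ such that, for all $d$, the integral closure of $\mathfrak a^d$ is $\{x : v_j(x)\geq de_j\text{ for all }j\}$. (A minimal prime containing $\mathfrak a$ contributes the trivial valuation with that support.) Let $e=\prod e_j$ and put
\[\omega=\min_j\frac e{e_j}v_j,\qquad G^d=\{x : \omega(x)\geq d\}.\]
Then (ii) holds because $\omega(x^2)=2\omega(x)$. Moreover $x\in G^d$ if and only if $x^e$ is integral over $\mathfrak a^d$. This gives (i).

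It also shows that the ring $\bigoplus_dG^dz^d\subset R[z]$ is integral over $R[\mathfrak az^e]$. It is therefore finite over it, since $R[z]$ is reduced and of finite type \cite[Tag 03GH]{Sta}. So it has finitely many homogeneous generators $y_iz^{w_i}$ over the ground field. Then $G^d$ is spanned by the monomials of weight $d$, and it contains those of larger weight.
\end{proof}

\begin{prop}\label{prop:closed}
If $k$ is algebraically closed, then \eqref{eq:map} is an isomorphism of topological rings.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:Rees} to $\wt\A$ and $\mathfrak a=(\wt f_1,\dots,\wt f_n)$, and lift the $y_i$ to $h_i\in\Ao$. Adding generators of weight $0$ does not change the ideals $G^d$. By (F3) we may therefore assume that $\ko\langle Y\rangle\to\Ao$, $Y_i\mapsto h_i$, is surjective.

Every element of $\Ao$ of norm $<1$ has a power in $t\Ao$. So the finitely generated ideals $(t,f_1,\dots,f_n)$ and $(t)+(h_i:w_i>0)$ have the same radical. They define the same completion and the same tube.

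Take $N=\Ao$ in Proposition \ref{prop:exp}. Then $N(\rho)$ is the algebra of the affinoid domain $\{|h_i|\le\rho^{w_i}\text{ for all }i\}$, and every compact subset of $U$ lies in one of these domains. By (ii) and (iii), a function $g$ on $U$ is a series $\sum_{\mu\in\E}c_\mu\mu$ lying in all the $C(\rho)$, and
\[\sup_{x\in U}|g(x)|=\sup_{\rho<1}\max_\mu|c_\mu|\rho^{w(\mu)}=\sup_\mu|c_\mu|.\]
Thus $\Gamma(U,\Oo_X)=C$ as topological modules, and (i) finishes the proof.
\end{proof}

\section{Bounded functions and formal functions on tubes}\label{sec:main}

\begin{theo}\label{theo:main}
Let $k$ be non-trivially valued, and let $\A$ be a reduced strictly $k$-affinoid algebra with spectrum $X$. Let $U$ be the tube defined by $f_1,\dots,f_n\in\Ao$. The natural maps
\[\Ao\ps{S_1,\dots,S_n}/(S_i-f_i)_i\longrightarrow(\Ao)^{\wedge(t,f_1,\dots,f_n)}\longrightarrow\Gamma(U,\Oo_X)\]
are bijective, and the second is a homeomorphism.
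\end{theo}

We fix notation for the proof. Choose a surjection $k\langle T,S\rangle\to\A$ with $S_i\mapsto f_i$, and give $T$ weight $0$ and $S$ weight $1$. Let $L\subset\Ao$ be the image of $\ko\langle T,S\rangle$. By (F1), after replacing $t$ by a power, we have $t\Ao\subset L$.

Let $K$ be a completed algebraic closure of $k$, let $\B=(\A\wh\otimes_kK)_{\mathrm{red}}$, and let $U'$ be the tube defined by the $f_i$ in the spectrum of $\B$. This spectrum surjects onto $X$, so $\A\to\B$ is an isometry for the spectral norms. We view $\A$ as a subring of $\B$. By (F3) and (F2), $\Bo$ is a finitely presented $\Ko\langle T,S\rangle$-module. Hats denote $(t,I)$-adic completions.

\begin{lemma}\label{lem:descent}
Let $j\geq1$. The module $\Ao/t^j\Ao$ is AR, and there is an $e$ such that for all $d$
\begin{align}
L\cap(t^j\Bo+I^{d+e}\Bo)&\subset t^j\Ao+I^dL,\label{eq:L}\\
\Ao\cap(t^j\Bo+I^{d+e}\Bo)&\subset t^j\Ao+I^d\Ao.\label{eq:A}
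\end{align}
\end{lemma}

\begin{proof}
The module $M=\Bo/t^j\Bo$ is AR by Proposition \ref{prop:lattice} over $K$. Let $D_j\subset M$ be the $\ko[Y]$-submodule generated by $1$. Since $L\cap t^j\Bo=t^j\Ao$, we have $D_j=L/t^j\Ao$. We claim that $M/D_j$ is AR.

Choose a finite presentation of $M$ over $(\Ko/t^j)[Y]$ with $1$ among the generators. The algebraic closure of $k$ is dense in $K$, so the relations have coefficients in $V/t^j$, where $V$ is the valuation ring of a finite extension of $k$. Thus $M=M'\otimes_V\Ko$, for a finitely presented $V[Y]$-module $M'$ killed by $t^j$. The $V$-module $\Ko/V$ is torsion-free, hence flat. So $M'$ embeds in $M$, it contains $D_j$, and there is an exact sequence
\[0\to M'/D_j\to M/D_j\to M'\otimes_V(\Ko/V)\to0.\]
The right-hand term is AR by Proposition \ref{prop:lattice} and Lemma \ref{lem:AR} (ii). The left-hand term is the cokernel of a $\ko[Y]$-linear map $(V^a\oplus\ko)[Y]\to V^b[Y]$. As $V$ is a lattice, it is AR by Proposition \ref{prop:lattice}. This proves the claim.

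Lemma \ref{lem:AR} (i) now gives \eqref{eq:L} and shows that every $D_j$ is AR. Hence $\Ao/t^j\Ao\simeq\ker(D_{j+1}\to D_1)$ is AR. Since $D_1=L/t\Ao$ is AR, there is also an $e'$ with $t\Ao\cap I^{d+e'}L\subset tI^d\Ao$ for all $d$.

Finally let $e$ satisfy \eqref{eq:L} for $j+1$, and let $a\in\Ao\cap(t^j\Bo+I^{d+e+e'}\Bo)$. Then $ta\in L$, so $ta=t^{j+1}a'+y$ with $a'\in\Ao$ and $y\in I^{d+e'}L$. Since $y\in t\Ao$, we get $y\in tI^d\Ao$. Dividing by $t$ gives \eqref{eq:A}, with the constant $e+e'$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $g\in\Gamma(U,\Oo_X)$. For some $j\geq1$, the function $t^jg$ lies in the image of $\wh L$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:exp} to $L$ over $k$, and to $\Bo$ over $K$ with $1$ among the generators. We may use the same $\rho_0$ for both. Elements of $L(\rho_0)$ and $\Bo(\rho_0)$ then have well-defined expansions, and the natural map $\iota:L(\rho_0)\to\Bo(\rho_0)$ is a contraction. By Proposition \ref{prop:closed} the pull-back of $g$ to $U'$ comes from $\wh{\Bo}$. So the coefficients of $\iota(g)$ lie in $\Ko$.

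The algebra $L(\rho)$ is that of the domain $\{|f_i|\le\rho\text{ for all }i\}$. Hence $g$ has an expansion $\sum c_\mu\mu$ which converges for all $\rho<1$. Put
\[m_d=\max_{w(\mu)\le d}|c_\mu|.\]
Then $m_d\rho^d\to0$ for all $\rho<1$. It suffices to show that $(m_d)$ is bounded. Suppose that $m_d\to\infty$.

Let $e$ satisfy \eqref{eq:L} for $j=3$. Choose successively $q,\ell\in\N$ and $\rho\in[\rho_0^{1/2},1)$ such that
\[\rho_0^q\le|t|^2,\qquad\rho_0^{\ell/2-q-e}\le|t|^2,\qquad\rho^\ell\geq|t|.\]
Among the indices $i$ with $m_i\geq|t|^{-2}$, let $d$ maximize $m_i\rho^i$. Then $m_i\le m_d\rho^{d-i}$ for all $i\geq d$. Choose $\lambda\in k$ with $|\lambda|=m_d$, and write $g/\lambda=x+y$, where $x$ collects the terms of weight at most $d+\ell$.

The coefficients of $x$ tend to $0$ and are bounded by $\rho^{-\ell}\le|t|^{-1}$. So $tx$ defines an element of $L$. For the tail we have
\[\|\iota(y)\|_{\rho_0}\le\|y\|_{\rho_0}\le\sup_{i>d+\ell}\rho^{d-i}\rho_0^i\le\rho_0^{d+\ell/2}.\]
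Thus the coefficients of $\iota(y)$ of weight $<d+q+e$ are bounded by $|t|^2$. So are all coefficients of $\iota(g/\lambda)$. The coefficients of $\iota(tx)$ of weight $<d+q+e$ are therefore divisible by $t^3$. By Proposition \ref{prop:exp} (i) this gives $tx\in t^3\Bo+I^{d+q+e}\Bo$, and \eqref{eq:L} yields
\[tx\in t^3\Ao+I^{d+q}L\subset t^2L+I^{d+q}L.\]

An element of $I^{d+q}L$ has norm at most $\rho_0^{d+q}$ in $L(\rho_0)$, so its coefficients of weight $\le d$ are bounded by $\rho_0^q\le|t|^2$. The same bound holds for elements of $t^2L$, hence for $tx$. But by the choice of $\lambda$, one of these coefficients of $tx$ has absolute value $|t|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:A}, the $(t,I)$-adic topology of $\Bo$ induces that of $\Ao$. So $\wh{\Ao}\to\wh{\Bo}$ is a topological embedding. By Proposition \ref{prop:closed} it is the composite of the continuous maps
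\[\wh{\Ao}\to\Gamma(U,\Oo_X)\to\Gamma(U',\Oo).\]
Hence the first of these is a topological embedding.

Let $g\in\Gamma(U,\Oo_X)$. By Lemma \ref{lem:bounded}, some $t^jg$ is the image of an element $x=\lim a_l$ of $\wh{\Ao}$, with $a_l\in\Ao$. The image of $x$ in $\wh{\Bo}=\Gamma(U',\Oo)$ is divisible by $t^j$. So for each $d$ we have $a_l\in t^j\Bo+I^d\Bo$ when $l$ is large. By \eqref{eq:A} we can write, for large $l$,
\[a_l=t^jb_l+y_l,\qquad b_l,y_l\in\Ao,\quad y_l\to0.\]
Then $t^j(b_{l+1}-b_l)\to0$. Since $\Ao/t^j\Ao$ is AR, Lemma \ref{lem:AR} (iv) shows that $(b_l)$ is a Cauchy sequence. Its limit $b$ satisfies $t^jb=x$, so it maps to $g$. This settles the second map of the theorem.

For the first map, let $M=\Ao/t^j\Ao$. The Koszul complex of $(S_i-f_i)_i$ on $M[S]$ resolves $M$ by modules on which $S$ is a regular sequence. Its reductions modulo the $I^d$ therefore compute the systems $\T_i(M)$. These are negligible for $i\geq1$, so their $\varprojlim$ and $\varprojlim^1$ vanish. Taking the limit over $d$, we find that the Koszul complex on $M\ps S$ resolves $\varprojlim_dM/I^dM$. Now take the limit over $j$. The transition maps are surjective and $\Ao$ is $t$-adically complete, so the Koszul complex on $\Ao\ps S$ resolves $\wh{\Ao}$. In degree $0$ this is the required isomorphism.
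\end{proof}

\section{Bounded functions on tubes: a graded version}\label{sec:graded}

Now $k$ is arbitrary and $\A$ is any reduced $k$-affinoid algebra, with spectrum $X$. Fix $r,s_1,\dots,s_n>0$ and $f_i\in\Ao_{s_i}$. Put
\[U=\{x\in X: |f_i(x)|<s_i\text{ for all }i\},\qquad W_j=\Ao_{r/2^j}+\sum_if_i^j\,\Ao_{r/s_i^j}\subset\Ao_r.\]
The space $U$ is the union of the affinoid domains $U_\rho=\{|f_i|\le\rho s_i\text{ for all }i\}$, for $\rho<1$. The quotient norm of $\O(U_\rho)=\A\{(\rho s)^{-1}S\}/(S_i-f_i)_i$ is at most $r\max(2^{-j},\rho^j)$ on $W_j$. So restriction extends to a continuous map on $\varprojlim\Ao_r/W_j$.

\begin{theo}\label{theo:graded}
The map $\varprojlim_j\Ao_r/W_j\to\Gamma(U,\O_X^{\le r})$ is a topological isomorphism. In particular, if $k$ is non-trivially valued and all the $s_i$ equal $1$, then
\[(\Ao_r)^{\wedge(t,f_1,\dots,f_n)}\simeq\Gamma(U,\O_X^{\le r})\quad\text{for every }r>0.\]
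\end{theo}

\begin{proof}
If $k$ is non-trivially valued, $\A$ is strict and $r,s_i\in|k^*|$, this is Theorem \ref{theo:main} after rescaling. We reduce to that case by a variant of Berkovich's extension of scalars \cite[\S2.1]{Ber}. For $\gamma>0$, let $k'$ be the completion of $k(z)$ for the Gauss norm with $|z|=\gamma$. Finitely many such extensions bring us to the case just treated. So it suffices to show that $\A'=\A\wh\otimes_kk'$ is reduced, and that the theorem for $\A'$ implies the theorem for $\A$.

By (F1) we may give $\A$ its spectral norm. The tensor norm of a polynomial $\sum a_iz^i\in\A[z]$ is at most $\max_i|a_i|_{\sup}\gamma^i$. Its spectral radius is at least this number, as one sees at the Gauss points above the points of $X$. Since $\A\otimes_kk(z)$ is dense in $\A'$, the tensor norm of $\A'$ is its spectral norm. In particular $\A'$ is reduced.

An element of $k(z)$ has a Laurent expansion on some annulus $\gamma'<|z|<\gamma$. Taking the constant term defines a $k$-linear contraction $\tau:k'\to k$ with $\tau(1)=1$. It induces an $\A$-linear contractive retraction $\A'\to\A$, and compatible continuous retractions $\O(U_\rho)\wh\otimes_kk'\to\O(U_\rho)$. We denote them all by $\tau$, and we mark with a prime the objects attached to $\A'$.

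We have $\tau(W_j')\subset W_j$, hence $W'_j\cap\A=W_j$. So the completion of $\Ao_r$ embeds topologically in that of $(\A')^\circ_r$, which is $\Gamma(U',\O^{\le r})$. It therefore embeds topologically in $\Gamma(U,\O_X^{\le r})$. Finally let $g\in\Gamma(U,\O_X^{\le r})$. Its pull-back to $U'$ is the limit of a sequence $(a_l)$ in $(\A')^\circ_r$ which is Cauchy for the $W'_j$. Then $(\tau(a_l))$ is Cauchy for the $W_j$ and converges to $\tau(g)=g$ on each $U_\rho$.
\end{proof}

\section{Reduction and connectedness}\label{sec:conn}

Let $\A$ be a $k$-affinoid algebra with spectrum $X$, and put $\A_r^{\circ\circ}=\{a:|a|_{\sup}<r\}$. The graded reduction $\wt X$ is the space of homogeneous prime ideals of $\bigoplus_{r>0}\Ao_r/\A_r^{\circ\circ}$. It is a Noetherian space \cite[\S3]{Tem}.

\begin{cor}\label{cor:conn}
Let $Z\subset\wt X$ be Zariski closed. Then $\red^{-1}(Z)$ is connected if and only if $Z$ is connected. If $X$ is strict, the same holds for the classical reduction.
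\end{cor}

\begin{proof}
We may assume that $\A$ is reduced. Choose finitely many $f_i\in\Ao_{s_i}$ whose classes in degree $s_i$ define $Z$. Then $\red^{-1}(Z)$ is the space $U$ of Section \ref{sec:graded}. Take $r=1$. The open and closed subsets of $U$ correspond to the idempotents of $\Gamma(U,\Oo_X)=\varprojlim\Ao/W_j$.

Let $D$ be the quotient of the graded reduction of $\A$ by the classes of the $f_i$. Its component of degree $1$ is the ring
\[D_1=\Ao\Big/\Big(\A_1^{\circ\circ}+\sum_if_i\Ao_{1/s_i}\Big).\]
For $j\geq1$ the kernel of the surjection $\Ao/W_j\to D_1$ consists of nilpotent elements. Hence $\Gamma(U,\Oo_X)\to D_1$ is bijective on idempotents.

A nontrivial idempotent of $D_1$ disconnects $Z$. Conversely, suppose that $Z$ is the disjoint union of two nonempty closed sets, defined by homogeneous ideals $\mathfrak a,\mathfrak b\subset D$. Then $1=a+b$ with $a\in\mathfrak a\cap D_1$ and $b\in\mathfrak b\cap D_1$. The product $ab$ is nilpotent, while $a$ and $b$ are not, so $D_1$ has a nontrivial idempotent.

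For the classical reduction take all $s_i=1$. Then $Z$ is the spectrum of $D_1$.
\end{proof}

\section{The semi-affinoid case}\label{sec:semi}

In this section $k$ is non-trivially valued.

\subsection{Tubes of tubes}

\begin{cor}\label{cor:tube}
Let $X$ be a tube of a reduced strictly $k$-affinoid space. Let $f_1,\dots,f_n\in\Gamma(X,\Oo_X)$ and $U=\{x\in X:|f_i(x)|<1\text{ for all }i\}$. Then
\[\Gamma(X,\Oo_X)^{\wedge(t,f_1,\dots,f_n)}\simeq\Gamma(U,\Oo_X).\]
\end{cor}

\begin{proof}
Let $X$ be defined by $g_1,\dots,g_m\in\Ao$. By Theorem \ref{theo:main}, the ring $R=\Gamma(X,\Oo_X)$ is $\Ao\ps{S'}/(S'-g)$. So $f_i=a_i+h_i(g)$, where $a_i\in\Ao$ and $h_i\in\Ao\ps{S'}$ has no constant term. Then $U$ is the tube defined by the $g_j$ and the $a_i$. The substitution $S\mapsto S+h(S')$ and Theorem \ref{theo:main} give
\[R\ps S/(S-f)\simeq\Ao\ps{S',S}/(S'-g,\,S-a)\simeq\Gamma(U,\Oo_X).\]
This isomorphism is evaluation at $S=f$, so it factors through the map $R\ps S/(S-f)\to R^{\wedge(t,f)}$. That map is surjective, because $R$ is $t$-adically complete. Hence both factors are bijective.
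\end{proof}

\subsection{Densely valued fields}
We write $E^m$ and $B^n$ for the closed and open unit polydiscs. With \cite[Theorem 3.1]{Mar}, the next result shows that the comparison holds for all reduced spaces defined by ideals of the rings \eqref{eq:semi} if and only if $k$ is discretely valued.

\begin{prop}\label{prop:counter}
Let $k$ be densely valued. There is a reduced closed subspace $X\subset E^3\times B^1$, defined by four elements of $\ko\langle T,Z_1,Z_2\rangle\ps S$, such that for $U=\{x\in X:|T(x)|<1\}$ the map
\[\Gamma(X,\Oo_X)^{\wedge(t,T)}\to\Gamma(U,\Oo_X)\]
is not surjective.
\end{prop}

\begin{proof}
Choose $\alpha_j,\beta_j,c\in k^*$ with
\[|\alpha_1|<|\beta_1|<|\alpha_2|<|\beta_2|<\dots<1,\qquad|c|\le\prod_j|\alpha_j|.\]
Put $a_j=c/(\alpha_1\cdots\alpha_j)$ and define two elements of $\ko\ps S$ by
\[a=\sum_{j\geq0}a_jS^j,\qquad g_1=\sum_{j\geq0}\frac{c}{\beta_1\cdots\beta_j}S^j.\]
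By the Newton polygon, the zeros of $g_1$ in $B^1$ are simple, and they are points $s_n\in k$ with $|s_n|=|\beta_n|$, for $n\geq1$. The sequence $(|a_js_n^j|)_j$ increases strictly up to $j=n$ and then decreases strictly. So $\delta_n=\max_{j\neq n}|a_js_n^j|/|a_ns_n^n|$ is less than $1$. Choose $u_n\in k$ with
\[\max(\delta_n,|s_n|^{1/n})<|u_n|<1.\]
Put $b=\sum_{j\geq1}u_ja_jS^j$ and $g_2=(T-1)a-b$. Then $v_n=b(s_n)/a(s_n)$ has absolute value $|u_n|$. The common zeros of $g_1,g_2$ in $E^1\times B^1$ are the points $y_n=(1+v_n,s_n)$, and $g_1,g_2$ are local coordinates at each of them.

We claim that if $g\in\ko\langle T\rangle\ps S$ vanishes at every $y_n$, then $|g(0,0)|<1$. Otherwise $g(T,0)$ has nonzero reduction, with a zero of some order $m\geq0$ at $T=1$. Since $|v_n|\to1$, for large $n$ we get
\[|v_n|^m=|g(1+v_n,0)|=|g(1+v_n,0)-g(y_n)|\le|s_n|<|v_n|^n,\]
which is absurd.

Let $X$ be defined by the equations $Z_i(Z_j-g_j)=0$, for $i,j\in\{1,2\}$. It is the union of two copies of $E^1\times B^1$, namely $X_0=\{Z=0\}$ and $X_1=\{Z=(g_1,g_2)\}$, which meet above the $y_n$. At these points $Z_1,Z_2,Z_1-g_1,Z_2-g_2$ are local coordinates. So the product of the ideals of $X_0$ and $X_1$ is everywhere their intersection, and $X$ is reduced.

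As $|1+v_n|=1$, the space $U$ is the disjoint union of $U\cap X_0$ and $U\cap X_1$. Let $\chi$ be the characteristic function of $U\cap X_1$. If $\chi$ came from the completion, there would be a $G\in\Gamma(X,\Oo_X)$ with $|G-\chi|<1$ at every point of $U$. Then $g=G|_{X_1}-G|_{X_0}$ would lie in $\Gamma(E^1\times B^1,\Oo)=\ko\langle T\rangle\ps S$, vanish at all $y_n$, and satisfy $|g(0,0)|=1$. This contradicts the claim.
\end{proof}

\subsection{Quasi-affinoid algebras}

\begin{example}\label{ex:LR}
Let $\kappa=\overline{\mathbb F}_p$ and let $k=\kappa((t^{\mathbb Q}))$ be the field of Hahn series. It is algebraically closed and spherically complete. The complete ring $\kappa\ps S((t^{\mathbb Q}))$ embeds isometrically both in the ring of bounded functions on $B^1$ and in the field $H=\kappa((S))((t^{\mathbb Q}))$.

Let $\Sc\subset F\subset H$ be the closures of $k\otimes_\kappa\kappa\ps S$ and $k\otimes_\kappa\kappa((S))$. Then $\Sc$ is the ring $S_{0,1}(\kappa\ps t,k)$ of \cite[\S2.1]{LR}, and $F$ is a complete field with the same residue field and value group as $H$. For any element of $F$, the coefficients of the negative powers of $t$ span a finite-dimensional $\kappa$-vector space.

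Let $(\varepsilon_i)$ be a sequence in $\mathbb F_p$ which is not eventually periodic. Put
\[z_i=\sum_{j\geq1}\varepsilon_{i+j}t^{-1/p^j}\in k,\qquad\zeta=\sum_{i\geq0}z_iS^{p^i}\in\kappa\ps S((t^{\mathbb Q})).\]
From $z_i^p=\varepsilon_{i+1}t^{-1}+z_{i+1}$ we get
\[b:=\zeta^p-\zeta=t^{-1}\sum_{i\geq1}\varepsilon_iS^{p^i}-z_0S\in\Sc.\]
The coefficients of the $t^{-1/p^j}$ in $\zeta$ are infinitely many distinct elements of $\mathbb F_p\ps S$. Their span is infinite-dimensional, so $\zeta\notin F$. Thus $F(\zeta)/F$ is cyclic of degree $p$, and $\A=\Sc[Z]/(Z^p-Z-b)$ is a quasi-affinoid domain. Its space $X$ is the disjoint union of the $p$ open discs $Z=\zeta+i$, for $i\in\mathbb F_p$.

Since $F$ is complete, the automorphism $\zeta\mapsto\zeta+1$ of $F(\zeta)$ is an isometry. It acts trivially on the residue field, which is that of $F$. So the values of any $a\in\Ao$ at the centres of the $p$ discs have the same reduction. This passes to limits. Hence the characteristic function of one disc is not in the image of $(\Ao)^{\wedge(t,S)}\to\Gamma(X,\Oo_X)$. This is the map \eqref{eq:map} for $f_1=S$.

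We do not address whether the comparison survives for quasi-affinoid spaces when $\Ao$ is replaced by the larger ring $\Gamma(X,\Oo_X)$.
\end{example}

\end{document}
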